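\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Imm}{\operatorname{Imm}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Prim maps and complex projective spaces: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction and motivation}

Take an immersion of a closed oriented $n$-manifold into $\R^{n+2}$ and project it vertically to $\R^{n+1}$. For a generic immersion, compare the following conditions:

\begin{enumerate}[a)]
\item The projection has no singularities more complicated than $\Sigma^{1_r}$.
\item If a branch of the immersion is given by a complex equation $F=0$, then $F$ and its first $r+1$ vertical derivatives have no common zero.
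\item The normal bundle has $r+1$ sections with no common zero.
\end{enumerate}

Conditions $a)$ and $b)$ are equivalent, and they imply $c)$. The main theorem of Sz\H ucs and Terpai \cite{ST} says that $a)$ and $c)$ define the same cobordism theory, if the sections are kept as part of the data. Hence the cobordism group of such projections, called prim $\Sigma^{1_r}$-maps, is $\pi^{\bf S}_{n+2}(\C P^{r+1})$.

Their proof compares two fibrations of classifying spaces by induction on $r$. It starts from the Compression Theorem \cite{RS}. The inductive step rests on the key fibration of the cobordism theory of singular maps (Sz\H ucs \cite{Sz}, with a simpler proof by Terpai \cite{Terpai}) and on the triviality of the universal normal bundles of the strata, which are built from the automorphism groups of the singularities \cite{NST}. The later extension to all codimensions \cite{ST2} (see also Cs\'epai \cite{Csepai}) again uses the key fibration. General Thom spectrum descriptions of cobordism groups of singular maps are given in \cite{Sz}, \cite{Ando} and \cite{Sadykov}.

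We prove the theorem of \cite{ST}, including its form for classifying spaces, without any of these results. We pass from $c)$ back to $b)$ directly: adding $r+1$ explicit oscillating terms to the equation $F$ turns the given sections, one at a time, into its derivatives. Applied to a closed manifold this proves surjectivity, and applied to a cobordism it proves injectivity. The strata play no role in the construction. Besides transversality and tubular neighbourhoods we quote only two classical facts, Propositions \ref{prop:Morin} and \ref{prop:Wells}, and the earlier proofs need both of them too.

The idea of encoding a prim map by normal sections with no common zero comes from \cite{ST}. Comparing a function with the string of its derivatives is familiar from the work of Vassiliev \cite{Vassiliev} and Guest--Kozlowski--Yamaguchi \cite{GKY}, and Katz \cite{Katz} studies the vertical tangencies of hypersurfaces through their equations. Lemma \ref{lemma:corrugation} is an instance of Gromov's convex integration \cite{Gromov}, and formula \eqref{eq:G} is a higher order form of Theilli\`ere's corrugation process \cite{Theilliere}. We need no theorem from that theory, because in our case the required loops can be written down.

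\section{Prim maps and normal fields}\label{section:statement}

Fix $r\geq 0$ and put $m=r+1$. Let $N$ be an $(n+1)$-manifold without boundary, and let $P$ stand for $N$ or, in the case of cobordisms, for $N\times[0,1]$. Everything is smooth. Source manifolds $M$ are compact, $\partial M$ is the preimage of the boundary of the target, and cobordisms with all their data are products near the boundary. We write $\Gamma=\Omega^\infty S^\infty$, we denote by $N^+$ the one-point compactification of $N$, and $[\cdot,\cdot]$ means pointed homotopy classes.

\medskip

{\bf Definition:} A codimension $1$ map $g:M\to P$ is a \emph{Morin map} if each of its germs has, in suitable coordinates and for some $s\geq 0$, the form
\begin{equation}\label{eq:Morin}
(u,v)\mapsto \Big(u,\ \sum_{i=1}^{s}u_iv^i,\ v^{s+1}+\sum_{i=1}^{s-1}u_{s+i}v^i\Big),\qquad u\in\R^{\dim M-1},\ v\in\R .
\end{equation}
This germ has type $\Sigma^{1_s}$. A \emph{prim $\Sigma^{1_r}$-map} is a cooriented Morin map with $s\leq r$ everywhere, together with an orientation of the line bundle $\ker dg$ over the singular set. The cobordism classes of such maps into $N$ form $\Prim\Sigma^{1_r}(N)$, and $\Prim\Sigma^{1_r}(n)$ stands for $\Prim\Sigma^{1_r}(\S^{n+1})$. Transverse pullback makes $\Prim\Sigma^{1_r}(\cdot)$ a functor. Its \emph{classifying space} $X^r$ is the homotopically unique space that represents it (see \cite{Sz}, \cite{ST2}).

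\begin{prop}\label{prop:Morin}\textnormal{(Morin \cite{Morin}, with Thom--Boardman transversality \cite{Boardman})}
A codimension $1$ map $g:M\to P$ with $\dim\ker dg\leq 1$ everywhere can be $C^\infty$-approximated by Morin maps. If $g$ is Morin near $\partial M$, they can be chosen to agree with $g$ near $\partial M$.
\end{prop}

\begin{prop}\label{prop:Wells}\textnormal{(Wells \cite{Wells}; for general targets \cite{KS})}
Let $\xi$ be a vector bundle of positive rank over a finite complex, and let $Q$ be a manifold without boundary. The Pontryagin--Thom construction identifies $[Q^+,\Gamma T\xi]$ with the set $\Imm^\xi(Q)$ of cobordism classes of immersions of closed manifolds into $Q$ equipped with a fibrewise isomorphic map from the normal bundle to $\xi$. The identification is additive and natural in $Q$ and $\xi$.
\end{prop}

We use this for the tautological complex line bundle $\gamma_r$ over $\C P^r$, whose Thom space is $\C P^{r+1}$. A metric turns an oriented plane bundle $\nu$ into a Hermitian line bundle. A complex bundle map $\nu\to\gamma_r$ is a fibrewise complex linear injection $\nu\to\C^m$. It has the form $v\mapsto(\langle v,\sigma_1\rangle,\dots,\langle v,\sigma_m\rangle)$ for unique sections $\sigma_j$ with no common zero. The metric is a contractible choice, so $\Imm^{\gamma_r}(N\times\R)$ is the cobordism group of pairs $(f,\sigma)$, where $f:M^n\looparrowright N\times\R$ is a cooriented immersion and $\sigma=(\sigma_1,\dots,\sigma_m)$ is a tuple of normal fields with no common zero.

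\begin{thm}\label{thm:main}\textnormal{(\cite[Theorem 2 and Lemma 3]{ST})}
For all $n,r\geq 0$,
$$\Prim\Sigma^{1_r}(n)\cong\pi^{\bf S}_{n+2}(\C P^{r+1}).$$
More generally, $\Prim\Sigma^{1_r}(N)\cong[N^+,\Omega\Gamma\C P^{r+1}]$, naturally in $N$ and compatibly with increasing $r$. Thus $X^r\cong\Omega\Gamma\C P^{r+1}$.
\end{thm}

The geometric content of the theorem is the following.

\begin{lemma}\label{lemma:main}
There is an additive bijection
$$\Phi:\Prim\Sigma^{1_r}(N)\to\Imm^{\gamma_r}(N\times\R),$$
natural in $N$ and compatible with increasing $r$.
\end{lemma}

{\bf Remark:} By Proposition \ref{prop:Wells} the target of $\Phi$ is
$$[S(N^+),\Gamma\C P^{r+1}]=[N^+,\Omega\Gamma\C P^{r+1}].$$
Since $\Omega\Gamma\C P^{r+1}$ is a connected $H$-space, this group is $\pi^{\bf S}_{n+2}(\C P^{r+1})$ both for $N=\S^{n+1}$ and for $N=\R^{n+1}$. So Lemma \ref{lemma:main} implies Theorem \ref{thm:main}. We define $\Phi$ in Section \ref{section:contact} and show that it is bijective in Section \ref{section:proof}.

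\section{Contact with the vertical lines}\label{section:contact}

Let $t$ be the last coordinate of $P\times\R$. Let $f=(g,h):M\looparrowright P\times\R$ be a cooriented codimension $2$ immersion with normal bundle $\nu$. A \emph{local equation} at $x\in M$ is a submersion germ $F:(P\times\R,f(x))\to(\C,0)$ whose zero set is the branch of $f$ at $x$. It gives a real isomorphism $dF:\nu_x\to\C$. Put
$$
\mu(x)=\inf\{j:\partial_t^jF(f(x))\neq0\},\qquad
\ell(x)=(dF)^{-1}\big(\partial_t^{\mu(x)}F(f(x))\big)\in\nu_x\setminus\{0\},
$$
the latter when $\mu(x)$ is finite. By Hadamard's lemma any other local equation is $BF$, with $B$ an invertible real $2\times2$ matrix of functions. Hence by the Leibniz rule $\mu(x)$ and $\ell(x)$ do not depend on $F$.

\medskip

{\bf Definition:} The immersion $f$ is \emph{admissible} if $\mu\leq m$ everywhere. A tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of normal fields is \emph{adapted} at $x$ if $\mu(x)\leq m$ and
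$$\sigma_j(x)=0\ \text{ for }j<\mu(x),\qquad \sigma_{\mu(x)}(x)=\ell(x).$$

Admissibility is a $C^\infty$-open condition, since $M$ is compact and writing the branches as graphs gives local equations that vary continuously with $f$. A tuple adapted at $x$ is nonzero at $x$, and such tuples form a convex set.

\begin{lemma}\label{lemma:admissible}
$\Prim\Sigma^{1_r}(N)$ is the set of admissible immersions into $N\times\R$ modulo admissible cobordism.
\end{lemma}

\begin{proof}
Take coordinates $y$ on $P$ and translate $t$ so that $f(x)$ is the origin. The local algebra of $g$ at $x$ is
$$\R[[y,t]]/(y,\operatorname{Re}F,\operatorname{Im}F)=\R[[t]]/(t^{\mu(x)}),$$
where $t^\infty=0$, while that of \eqref{eq:Morin} is $\R[[v]]/(v^{s+1})$. So if $g$ is Morin, then $\mu=s+1$. In that case $f$ is admissible exactly when $g$, with its kernels oriented by $dh$, is a prim $\Sigma^{1_r}$-map.

Every prim $\Sigma^{1_r}$-map $g$ arises in this way. Indeed, its fibres are finite. So each point of $P$ has a neighbourhood $V$ for which some function $h_V:M\to\R$ has positive derivative along the kernels over $V$. Put $h=\sum(\rho_V\circ g)h_V$, where $\{\rho_V\}$ is a partition of unity on $P$. Since $d(\rho_V\circ g)$ vanishes on the kernels, $dh$ is positive on them. The same formula extends a given choice of $h$ near $\partial M$. Hence the cobordism class of $g$ determines the admissible cobordism class of $(g,h)$.

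By Proposition \ref{prop:Morin} and openness, a small deformation through admissible immersions makes the projection of any admissible immersion Morin. The trace of the deformation is an admissible cobordism, so our correspondence is onto. Perturbing a cobordism in the same way, relative to its boundary, shows that it is injective.
\end{proof}

\subsection{The map $\Phi$}

Let $f$ be admissible. A local equation gives the locally defined adapted fields $\sigma_j=(dF)^{-1}(\partial_t^jF)$. By convexity, a partition of unity on $M$ combines these into an everywhere adapted tuple $\sigma$, which may be chosen to extend a given adapted tuple near $\partial M$. Applying this to cobordisms, we see that
$$\Phi[f]=[f,\sigma]$$
is well defined. It is additive under disjoint union. It is compatible with increasing $r$, because $(\sigma,0)$ is again adapted. It is natural, because the transverse pullback of $f$ along a map $q$ of targets has the local equations $F\circ(q\times\mathrm{id}_\R)$, so adapted tuples pull back to adapted tuples.

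\subsection{Global equations}\label{section:global}

Let $U$ be a compact manifold, possibly with corners, immersed with codimension $0$ in $P\times\R$. It inherits the function $t$ and the vector field $\partial_t$. Let $L\to U$ be a Hermitian line bundle with a connection. For a section $F$ of $L$ write
$$F'=\nabla_{\partial_t}F,\qquad JF=(F,F',\dots,F^{(m)}).$$
If $F$ is transverse to zero, then its zero set $M_F$ is immersed in $P\times\R$, and $dF$ identifies its normal bundle with $L|_{M_F}$. This coorients $M_F$. In a local trivialization $F$ is a local equation, and $F^{(j)}$ is $\partial_t^jF$ plus a combination of lower derivatives. Therefore at any point $x\in M_F$,
\begin{equation}\label{eq:adapted}
\mu(x)\leq m\iff JF(x)\neq0\iff (F',\dots,F^{(m)})\text{ is adapted at }x.
\end{equation}

\section{Turning sections into derivatives}\label{section:corrugation}

We first write down loops in $\C\setminus\{0\}$ with arbitrary mean value. The formula $\theta=\varphi+\frac12\sin\varphi$ defines a diffeomorphism of $\S^1=\R/2\pi\Z$. Put $w(\theta)=4e^{i\varphi}$. For every $c\in\C$,
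\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}e^{cw(\theta)}d\theta
=\frac1{2\pi}\int_0^{2\pi}\sum_{j\geq0}\frac{(4c)^j}{j!}e^{ij\varphi}\Big(1+\frac{e^{i\varphi}+e^{-i\varphi}}4\Big)d\varphi=1+c.
\end{equation}
A function on $\S^1$ with mean zero has a unique primitive with mean zero. Taking this primitive $k$ times, we obtain a smooth function $H_k:\C\times\S^1\to\C$ with
\begin{equation}\label{eq:H}
\partial_\theta^kH_k(c,\theta)=e^{cw(\theta)}-1-c,\qquad H_k(0,\theta)=0.
\end{equation}

\begin{lemma}\label{lemma:corrugation}
Let $U$ and $L$ be as in Subsection \ref{section:global}. Let $a=(a_0,\dots,a_m)$ be a nowhere zero section of $L^{\oplus(m+1)}$ such that $a=Ja_0$ near $\partial U$. Then $a$ can be deformed, through nowhere zero sections and without change near $\partial U$, into a section of the form $JF$.
\end{lemma}

\begin{proof}
Write $F=a_0$. Let $1\leq k\leq m$ and assume that $a_j=F^{(j)}$ for all $j<k$, which is true for $k=1$. It is enough to deform $a$ so that the same holds for all $j\leq k$, with a new $F$.

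Let $Z$ be the compact set where all the $a_j$ with $j\neq k$ vanish. Then $a_k\neq0$ on $Z$. Choose a function $\rho$ on $U$ that is supported in $\{a_k\neq0\}$ and equals $1$ on $Z$, and put
$$c=\rho\cdot\big(F^{(k)}/a_k-1\big):U\to\C .$$
Thus $c=0$ near $\partial U$, and $F^{(k)}=(1+c)a_k$ both on $Z$ and near $\partial U$. For $s\in[0,1]$ and $\theta\in\S^1$ define
$$
b_{s,\theta}=e^{scw(\theta)}a_k+s\big(F^{(k)}-(1+c)a_k\big).
$$
This section equals $a_k$ for $s=0$, and for all $s$ near $\partial U$. On $Z$ it equals $e^{scw(\theta)}a_k\neq0$. So the tuple
\begin{equation}\label{eq:tuple}
(a_0,\dots,a_{k-1},b_{s,\theta},a_{k+1},\dots,a_m)
\end{equation}
never vanishes, and by compactness its norm is at least some $\delta>0$ on $U\times[0,1]\times\S^1$.

With all these data fixed, let $\lambda$ be a large real number and put
\begin{equation}\label{eq:G}
G=F+\lambda^{-k}H_k(c,\lambda t)\,a_k .
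\end{equation}
Near $\partial U$ we have $G=F$. When we differentiate along $\partial_t$, a factor $\lambda$ appears only if the derivative falls on the second argument of $H_k$. All other factors are bounded independently of $\lambda$, as $U\times\S^1$ is compact. Hence by \eqref{eq:H}, uniformly on $U$,
\begin{align*}
G^{(j)}&=a_j+O(1/\lambda)\qquad\text{for }j<k,\\
G^{(k)}&=F^{(k)}+\big(e^{cw(\lambda t)}-1-c\big)a_k+O(1/\lambda)=b_{1,\lambda t}+O(1/\lambda).
\end{align*}
Choose $\lambda$ so that the total error is less than $\delta$. First deform $a$ along \eqref{eq:tuple}, with $\theta=\lambda t$ and $s$ running from $0$ to $1$. Then move along a straight segment to
$$(G,G',\dots,G^{(k)},a_{k+1},\dots,a_m).$$
Both deformations avoid zero and change nothing near $\partial U$.
\end{proof}

\section{Bijectivity of $\Phi$}\label{section:proof}

\begin{proof}[Proof of Lemma \ref{lemma:main}]
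Let $f:M\looparrowright P\times\R$ be a cooriented codimension $2$ immersion, and let $\sigma$ be a tuple of $m$ normal fields with no common zero. Assume that $\sigma$ is adapted on an open collar $C$ of $\partial M$; if $M$ is closed, then $C$ is empty. We construct an admissible immersion from these data.

Extend $f$ to an immersed tubular neighbourhood $U\looparrowright P\times\R$, where $p:U\to M$ is a small closed disc bundle in $\nu$. Equip $L=p^*\nu$ with a connection and let $z$ be its tautological section. Then $M_z=M$, and $dz$ induces the identity of $\nu$. Choose $\beta:U\to[0,1]$ equal to $1$ on $M\setminus C$ and to $0$ near $\partial U$. (Here $\partial U$ consists of the circle bundle and $p^{-1}(\partial M)$.) Put
$$
a_0=z,\qquad a_j=(1-\beta)\,z^{(j)}+\beta\,p^*\sigma_j\quad(1\leq j\leq m).
$$
The tuple $a$ equals $Jz$ near $\partial U$, and it is nowhere zero. Indeed, off $M$ we have $z\neq0$. On $M\setminus C$ we have $(a_1,\dots,a_m)=\sigma$. On $C$ the tuple $(a_1,\dots,a_m)$ is a convex combination of two adapted tuples, by \eqref{eq:adapted}.

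Lemma \ref{lemma:corrugation} deforms $a$ into a nowhere zero section $JF$, with $F=z$ near $\partial U$. After a further $C^m$-small deformation of $F$ in the interior of $U$, we may assume that $F$ is transverse to zero. Its zero set $M_F$ is compact, avoids the circle bundle, and agrees with $M$ near $p^{-1}(\partial M)$. By \eqref{eq:adapted} its immersion $f_F$ into $P\times\R$ is admissible, with the adapted tuple $(F',\dots,F^{(m)})$.

\smallskip

{\it $\Phi$ is injective.} Suppose that $\Phi[f_0]=\Phi[f_1]$. Let $(f,\sigma)$ be a cobordism between $f_0$ and $f_1$ with their adapted tuples. It is a product near the boundary, so $\sigma$ is adapted on a collar and the construction applies. Then $f_F$ is an admissible cobordism between $f_0$ and $f_1$.

\smallskip

{\it $\Phi$ is surjective.} Apply the construction to any pair $(f,\sigma)$ with $P=N$. Regard the deformation from $a$ to $JF$ as a smooth nowhere zero section $(\hat a_0,\dots,\hat a_m)$ over $U\times[0,1]$, independent of the parameter near $0$ and near $1$. A small perturbation in the interior makes $\hat a_0$ transverse to zero and keeps the tuple nowhere zero. The zero set of $\hat a_0$ is then a compact manifold that avoids $\partial U\times[0,1]$ and is immersed in $N\times\R\times[0,1]$. Its normal bundle is identified with $L$ by $d\hat a_0$, and the sections $\hat a_1,\dots,\hat a_m$ have no common zero on it. So it is a cobordism from $(f,\sigma)$ to $\big(f_F,(F',\dots,F^{(m)})\big)$, that is, $[f,\sigma]=\Phi[f_F]$.

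\smallskip

This proves Lemma \ref{lemma:main}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Geometric corollaries}

In \cite{ST} the theorem serves to identify two spectral sequences. The first is the singularity spectral sequence of $X^0\subset X^1\subset\dots$. Its exact couple consists of the groups $\Prim\Sigma^{1_r}(n)$ and the relative cobordism groups, formed by those prim $\Sigma^{1_r}$-maps into the half-space $\R^{n+1}_+$ that are $\Sigma^{1_{r-1}}$-maps on the boundary. The second is the stable homotopy spectral sequence of $\C P^1\subset\C P^2\subset\dots$, studied by Mosher \cite{Mosher}.

\medskip

{\bf Corollary:} (\cite{ST}) The two spectral sequences are isomorphic, up to a shift of indices. In particular, the relative cobordism group above is $\pi^{\bf S}_{n+2}(\S^{2r+2})$.

\begin{proof}
For the lift of a relative prim map choose an adapted tuple with $\sigma_{r+1}=0$ near the boundary. Such tuples again form a nonempty convex set, and the same holds for cobordisms. So the Pontryagin--Thom construction gives a well-defined element of $\pi^{\bf S}_{n+2}(\C P^{r+1},\C P^r)=\pi^{\bf S}_{n+2}(\S^{2r+2})$. This extends $\Phi$ to a map of exact couples. It is an isomorphism on the absolute groups by Theorem \ref{thm:main}, and hence on the relative groups by the five lemma.
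\end{proof}

{\bf Remark:} Applying $\Omega\Gamma$ to the cofibration $\C P^r\subset\C P^{r+1}\to\S^{2r+2}$ gives, by Theorem \ref{thm:main}, a homotopy fibration $X^{r-1}\to X^r\to\Gamma\S^{2r+1}$. The existence of such a fibration was the main input of the proof in \cite{ST}; here it is a consequence.

\end{document}
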